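\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sv}{\mathsf v}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The typical number of critical points of Gaussian random fields with isotropic increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the critical points of a typical realization of $X_N(x)+\frac\mu2\|x\|^2$, where $X_N$ is a smooth Gaussian field on $\R^N$ with isotropic increments. For every structure function we prove a lower bound of Parisi type on the quenched complexity, resolved by index. We then determine the infimum of the quenched complexity over all structure functions with a given annealed complexity. It is explicit, and it is positive whenever the annealed complexity is. Fields with many length scales approach it, and it is described by a continuous replica symmetry breaking solution. Consequently the replica symmetric formula fails for such fields, and the mean number of critical points never exceeds the typical number by more than $e^{\pi N/4}$. The constant $\pi/4$ is optimal.
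\end{abstract}

\section{Introduction}

This paper concerns the number of critical points that a locally isotropic Gaussian field has with probability close to one, when the dimension is large. We consider
\[
H_N(x)=X_N(x)+\frac\mu2\|x\|^2,\qquad \E\big(X_N(x)-X_N(y)\big)^2=ND\Big(\frac{\|x-y\|^2}N\Big),\qquad x,y\in\R^N,
\]
with $X_N$ centered and Gaussian. By the theorems of Schoenberg and Yaglom (see \cite[Section 1]{AZ}), $D$ is a structure function in all dimensions, with $D'(0)<\infty$, exactly when $D(0)=0$ and
\begin{equation}\label{eq:G}
G(t):=D'(2t)=\int_{[0,\infty)}e^{-st}\,\nu(\mathrm ds)
\end{equation}
for a finite measure $\nu$. This covers both short-range and long-range correlations. We put
\[
\sv(t)=-G'(t)=-2D''(2t),\qquad g(t)=G(0)-G(t),\qquad J^2=\sv(0),\qquad \kappa(D)=J^{-2}\sup_{t>0}t|\sv'(t)|.
\]
The number $\kappa(D)$ is small when no single length scale carries a large share of the variance of the Hessian.

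\begin{example}\label{ex:multi}
The sum of logarithmic correlators $D(r)=\frac2n\sum_{j=1}^n4^{-j}\log(1+2^{j-1}r)$ has $\sv(t)=\frac1n\sum_j(1+2^jt)^{-2}$. Hence $J=1$ and $\kappa(D)\le C/n$.
\end{example}

\subsection{Previous results}

Fyodorov \cite{Fy} computed the mean number of critical points for stationary $X_N$. Bray and Dean \cite{BD} and Fyodorov and Williams \cite{FW} took the index into account. Auffinger and Zeng \cite{AZ,AZ2} treated general isotropic increments. For $J=1$ and $0<\mu<1$, the mean total number grows at the \emph{annealed} rate
\[
\Sigma_{\rm ann}=\log\frac1\mu+\frac{\mu^2-1}2,
\]
whatever $D$ is. For $\mu\ge1$ the rate vanishes; see also \cite{XZ}.

A mean gives only an upper bound on the typical count, whose rate is called the \emph{quenched} complexity. For pure spherical $p$-spin models, the second moment method shows that the two rates agree in a range of parameters \cite{Su,SZ}. Where they differ, the available computations use the replica method. For mixed spherical models this was done by Kent-Dobias and Kurchan \cite{KK}, and McKenna and Wu \cite{MW} note the absence of rigorous computations in that situation. For our model, Lacroix-A-Chez-Toine, Le Doussal and Ros \cite{LLR} recently obtained, under a replica symmetric ansatz,
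\begin{equation}\label{eq:RS}
\Sigma_{\rm RS}=\Sigma_{\rm ann}-\frac{\sv(t_*)}{2(1+\sv(t_*))}\Big(\frac1\mu-\mu\Big)^2,\qquad\text{where }g(t_*)=\mu^2t_*,\ t_*>0.
\end{equation}
They checked the stability of the ansatz for the covariances they considered. Multiscale fields were introduced by Fyodorov and Bouchaud \cite{FB}, who related their thermodynamics to generalized and continuous random energy models \cite{BK}.

\subsection{Main results}

\textbf{Assumption I} (Smoothness, as in \cite{AZ}). $0<|D^{(4)}(0)|<\infty$, that is, $0<\int s^3\nu(\mathrm ds)<\infty$.

\smallskip\noindent
\textbf{Assumption II} (Normalization). $J=1$ and $0<\mu<1$.

\smallskip
Multiplying $H_N$ by $\pm1/J$ reduces the whole regime $0<|\mu|<J$ to Assumption II. Both assumptions are in force throughout. For $I\subset\R$ let
\[
\Crt_N(I)=\#\{x\in\R^N:\nabla H_N(x)=0,\ N^{-1}\Tr\nabla^2H_N(x)\in I\}.
\]
We write ``w.h.p.'' for ``with probability tending to one as $N\to\infty$''.

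\begin{theorem}\label{th:total}
Define
\[
\Sigma_*=\frac{s-\tanh s}2,\qquad\text{where $s>0$ solves}\quad s+\arctan(\sinh s)=2\log\frac1\mu .
\]
Let $\theta>0$.
\begin{enumerate}
\item[(i)] For every $D$, w.h.p.\ $\Crt_N(\R)\ge e^{N(\Sigma_*-\theta)}$.
\item[(ii)] There is $\kappa_0=\kappa_0(\mu,\theta)>0$ such that, if $\kappa(D)\le\kappa_0$, then w.h.p.\ $\Crt_N(\R)\le e^{N(\Sigma_*+\theta)}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:cons}
Since $\Sigma_*>0$, the typical and the mean counts become exponentially large at the same value of $\mu$, for every $D$. We shall also check that, with $y=\log(1/\mu)$,
\begin{equation}\label{eq:chain}
\Sigma_{\rm ann}-\frac\pi4<\Sigma_*<y-\tanh y<\Sigma_{\rm RS},
\end{equation}
and that the first inequality is asymptotically an equality as $\mu\downarrow0$. So for each $\mu$, formula \eqref{eq:RS} is false for the fields of Example \ref{ex:multi} with $n$ large. As $\mu\uparrow1$ we have $\Sigma_*\sim y^3/6$, whereas $\Sigma_{\rm ann}\sim y^2$.
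\end{remark}

We next resolve the count by index. Let $\sigma_v$ be the semicircle law on $[-2\sqrt v,2\sqrt v]$ and $\Phi_v(w)=\int\log|w+y|\,\sigma_v(\mathrm dy)$. By Lemma \ref{le:good} below, a normalized trace $\omega$ corresponds to index $N\sigma_1((-\infty,-\omega))+o(N)$. Call $w\in H^1[0,1]$ \emph{admissible} if $w(0)=\mu$ and
\[
S_w(v):=\Phi_v(w(v))-\log\mu-\frac12\int_0^vw'^2\ \ge0\qquad\text{for all }v\in[0,1].
\]
Set $\Sigma_*(\omega)=\sup\{S_w(1):w\text{ admissible},\ w(1)=\omega\}$, with $\sup\emptyset=-\infty$.

\begin{theorem}\label{th:index}
Let $\theta>0$.
\begin{enumerate}
\item[(i)] If $|\omega|\le2$ and $\Sigma_*(\omega)>0$, then for every $D$, w.h.p.\ $\Crt_N((\omega-\theta,\omega+\theta))\ge e^{N(\Sigma_*(\omega)-\theta)}$.
\item[(ii)] If $I$ is closed and $\kappa(D)\le\kappa_0(\mu,\theta,I)$, then w.h.p.\ $\Crt_N(I)\le\exp\big(N(\sup_{\omega\in I}\Sigma_*(\omega)+\theta)\big)$.
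\end{enumerate}
\end{theorem}

Example \ref{ex:min} shows that $\Sigma_*(2)>0$ for all $\mu<1$. Thus there are always exponentially many critical points of index $o(N)$.

Our last bound retains the dependence on $D$. For $\eps>0$ and a non-increasing right-continuous $t:[0,1]\to(0,\infty)$, put
\begin{equation}\label{eq:gamma}
\gamma(u)=\frac{\eps+\int_0^1g(t(u)\wedge t(u'))\dd u'}{\int_0^1t(u)\wedge t(u')\dd u'} .
\end{equation}
Concavity of $g$ gives $\gamma\ge\sv\circ t$. Differentiating the ratio with respect to the value $t(u)$ then shows that $\gamma$ is non-decreasing. Let $\mathcal T_\eps$ be the set of $t$ for which $\gamma(0)=\mu^2$. Given a non-decreasing right-continuous $V:[0,1]\to(0,1]$, let $\mathcal W(V,\omega)$ be the set of $w\in H^1[V(0),1]$ with $w(V(0))=\mu+V(0)/\mu$ and $w(1)=\omega$. Define
\begin{align*}
\Theta_w(\gamma,v)&=\log\frac\gamma{\mu^2}+\frac{w(v)^2}{\gamma+v}-1-\frac{V(0)}{\mu^2}-\int_{V(0)}^vw'^2,\\
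\mathcal P(t,V,w)&=\frac12\Theta_w(1,1)+\frac12\int_0^1\Theta_w(\gamma(u),V(u))\frac{\mathrm du}{u^2}.
\end{align*}
The integral is defined in $[-\infty,\infty)$, because $\Theta_w(\mu^2,v)\le0$ by Cauchy--Schwarz and $(\gamma(u)-\mu^2)/u^2$ is integrable.

\begin{theorem}\label{th:parisi}
Theorem \ref{th:index}(i) also holds with $\Sigma_*(\omega)$ replaced by
\[
\Sigma_D(\omega)=\limsup_{\eps\downarrow0}\ \inf_{t\in\mathcal T_\eps}\ \sup_{w\in\mathcal W(\sv\circ t,\omega)}\mathcal P(t,\sv\circ t,w).
\]
\end{theorem}

\begin{remark}
The path $t$ encodes the law of the distance between two randomly chosen approximate critical points. Taking $t$ constant and maximizing over $\omega$ gives \eqref{eq:RS}. We expect $\Sigma_D$ to be the exact quenched complexity, but we do not prove a matching upper bound for a fixed $D$. Our upper and lower bounds meet in the limit $\kappa(D)\to0$.
\end{remark}

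We briefly describe the proofs. Critical points are correlated at every distance, so we do not compute moments. We replace the equation $\nabla H_N=0$ by a Gaussian penalty and apply the Aizenman--Sims--Starr scheme \cite{ASS}. The order parameter is the $2\times2$ overlap of position and gradient, as in \cite{KK}, and it is ultrametric and synchronized by Panchenko's theorems. The model is not convex. As in the work of Chen and Mourrat \cite{CM}, the cavity method gives only the value of a functional at some solution of its stationarity equations. Translation invariance supplies one more equation, and a Hardy inequality then bounds the value at every solution from below. To return to exact critical points we lower the width of the penalty to $e^{-5N}$, and control the loss by a localized Gaussian integration by parts.

Section \ref{se:pre} collects preliminary facts. Section \ref{se:soft} bounds the penalized count and Section \ref{se:hard} removes the penalty. The theorems are proved in Section \ref{se:proofs}. Two auxiliary estimates are left to the appendix.

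\section{Preliminary facts}\label{se:pre}

Constants $c,C>0$ do not depend on $N$ and may change between lines. According to \eqref{eq:G}, the increments of $X_N$ are those of a superposition of independent fields $X_{\mathrm ds}$ with covariances $Ns^{-1}e^{-st}\nu(\mathrm ds)$, where $t=\|x-y\|^2/2N$, plus a linear field for $s=0$. Let
\[
Y=\nabla X_N,\qquad W=-\int sX_{\mathrm ds},\qquad F(x)=\mu x+Y(x)=\nabla H_N(x),\qquad \omega(x)=\mu+W(x)/N.
\]
The pair $(Y,W)$ is stationary, and differentiation of the covariances gives
\begin{equation}\label{eq:cov}
\begin{gathered}
\E Y(x)Y(y)^{\mathsf T}=G(t)I-\sv(t)\frac{(x-y)(x-y)^{\mathsf T}}N,\\
\E Y(x)W(y)=\sv(t)(x-y),\qquad \E W(x)W(y)=N\sv(t).
\end{gathered}
\end{equation}
One more differentiation shows that $\nabla^2H_N(x)-\omega(x)I$ is a GOE matrix with off-diagonal variance $1/N$. We shall use that $\Phi_1$ is $1$-Lipschitz and that (see \cite[Section 2]{AZ})
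\begin{equation}\label{eq:Phi}
\Phi_v(w)\le\frac{w^2}{4v}+\frac12\log v-\frac12,\qquad\text{with equality for }|w|\le2\sqrt v .
\end{equation}

\begin{lemma}\label{le:good}
For all $K,\delta>0$ there is $C=C(K,D)$ such that, for large $N$, with probability at least $1-e^{-KN}$, the following holds at every $x$ with $\|x\|\le K\sqrt N$:
\[
\|Y\|+\|\nabla W\|\le C\sqrt N,\qquad |W|\le CN,\qquad\|\nabla Y\|\le C,\qquad\|\nabla^2Y\|\le C/\sqrt N,
\]
and the spectral measure of $\nabla^2H_N(x)-\omega(x)I$ is within Wasserstein distance $\delta$ of $\sigma_1$.
\end{lemma}
\begin{proof}
Each norm is the supremum of a Gaussian process over a product of at most four balls of $\R^N$. Its canonical metric is Lipschitz by Assumption I, so the inequalities of Dudley and Borell give the bounds. The last claim follows by a union bound over a net of exponential size, since the spectral measure of the GOE has large deviations at speed $N^2$ \cite{BG}.
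\end{proof}

By stationarity, replacing $F$ by $F-z$ and shifting the domain by $z/\mu$ preserves the law of any functional of $(F,\omega)$. We call this \emph{translation invariance}. Likewise, if $\mathcal A_x$ is the translate by $x$ of an event $\mathcal A_0$ for $(Y,W)$, and $f$ is a probability density on $\R^N$, then
\begin{equation}\label{eq:KR}
\begin{gathered}
\E\int f(F(x))\one_{\mathcal A_x}\dd x=\mu^{-N}\PP(\mathcal A_0),\\
\E\#\{x:F(x)=0,\ \mathcal A_x\}=\mu^{-N}\E\big[|\det\nabla F(0)|\one_{\mathcal A_0}\big].
\end{gathered}
\end{equation}
The second identity is the Kac--Rice formula. It follows by averaging the number of solutions of $F=z$ against $f(z)$ and using the area formula.

Let $\phi_\eps$ be the centered Gaussian density with covariance $\eps I$. For $\bar\omega\in[-2,2]$ and $\eps,\alpha>0$, the penalized count is
\[
Z_\eps=\int_{\R^N}\phi_\eps(F(x))\chi(x)\dd x,\qquad\chi(x)=\exp\Big(-\frac{N(\omega(x)-\bar\omega)^2}{2\alpha}\Big).
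\]
We have $\E Z_\eps\le\mu^{-N}$. Jensen's inequality on the ball of radius $\sqrt N$ gives $\E Z_\eps^{-c}\le C^N$. Since $\phi_{\eps+\eps'}=\phi_\eps*\phi_{\eps'}$, translation invariance and Jensen's inequality show that
\begin{equation}\label{eq:mono}
\eps\mapsto\E\log Z_\eps\quad\text{is non-decreasing.}
\end{equation}
If the integral is restricted to a subset of a ball of radius $K\sqrt N$, its logarithm is $C\sqrt N$-Lipschitz in the underlying Gaussian variables on the convex event where the bounds on $Y$ and $W$ in Lemma \ref{le:good} hold. It therefore deviates from its median by $\delta N$ with exponentially small probability. For large $K$ the complement of the ball is negligible, by the two moment bounds and \eqref{eq:KR}. So $\log Z_\eps$ concentrates in the same way around its mean.

\section{A lower bound for the penalized count}\label{se:soft}

\begin{proposition}\label{pr:soft}
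For all $\eps,\alpha>0$ and $|\bar\omega|\le2$,
\[
\Phi_1(\bar\omega)+\liminf_{N\to\infty}\frac1N\E\log Z_\eps\ \ge\ \inf_{t\in\mathcal T_\eps}\ \sup_{V:\ \sv\circ t\le V\le\gamma\wedge1}\ \sup_{w\in\mathcal W(V,\bar\omega)}\mathcal P(t,V,w).
\]
\end{proposition}

In this section $\eps,\alpha,\bar\omega$ are fixed. The derivatives of $\log(\phi_\eps(F)\chi)$ with respect to $Y$ and $W$ are
\[
\lambda(x)=-F(x)/\eps,\qquad\beta(x)=(\bar\omega-\omega(x))/\alpha .
\]
Let $\sigma=(x,\lambda(x))/\sqrt N\in\R^{N\times2}$. The overlap of two replicas is the $2\times2$ matrix $p_{ll'}=(\sigma^l)^{\mathsf T}\sigma^{l'}$.

\subsection{Perturbation}

We use the following theorem of Panchenko \cite[Sections 5--6]{Potts}, \cite[Section 5]{Vec}, which rests on ultrametricity \cite{Ultra}. Enumerate as $C_j(p)$ the functions $\prod_{i\le m}(e_i^{\mathsf T}p^{\circ k}e_i)^{n_i}$, where $k,m,n_i$ are positive integers, the $e_i$ are rational vectors, and $p^{\circ k}$ is the entrywise power. Consider a bounded exchangeable positive semidefinite array $(p_{ll'})$ with constant diagonal blocks. Suppose that it satisfies the Ghirlanda--Guerra identities
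\begin{equation}\label{eq:GG}
\E fC_j(p_{1,n+1})=\frac1n\E f\,\E C_j(p_{12})+\frac1n\sum_{l=2}^n\E fC_j(p_{1l})
\end{equation}
for all $j,n$ and all bounded functions $f$ of the overlaps of the first $n$ replicas. Then, in law, $p_{ll'}=p(u_{ll'})$ for $l\ne l'$. Here $p(\cdot)$ is a non-decreasing right-continuous path of symmetric positive semidefinite matrices, bounded above by the diagonal block, and $(u_{ll'})$ is the overlap array of the Ruelle cascade with $u_{12}$ uniform on $[0,1]$.

Let $\tilde\sigma$ be $\sigma$ times a smooth radial cutoff, equal to $1$ for $\|\sigma\|\le K$ and to $0$ for $\|\sigma\|\ge2K$. Define $\tilde\omega$ similarly. Let $h_j$ be independent centered Gaussian processes with covariances $C_j(\sigma^{\mathsf T}\sigma')$. Let $f_1,\dots,f_4$ be $\tilde\omega$ and the three entries of $\tilde\sigma^{\mathsf T}\tilde\sigma$. With $s_N=N^{1/3}$, parameters $z_j,z_i'\in[1,2]$, and $c_j>0$ decreasing fast enough, put
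\[
U(x)=\log(\phi_\eps(F)\chi)+s_N\sum_jc_jz_jh_j(\tilde\sigma)+s_N^2\sum_{i\le4}z'_if_i,\qquad \mathcal Z_N=\int e^{U}\dd x.
\]
Write $\av\cdot$ for the Gibbs average. The suprema of $\sum c_jz_jh_j(\tilde\sigma)$ and of its first two derivatives in $\sigma$ are $O(\sqrt N)$, with Gaussian tails. Hence $\E\log\mathcal Z_N=\E\log Z_\eps+o(N)$. Also, the perturbation has gradient $o(\sqrt N)$ and Laplacian $o(N)$ in the variables $(x,F)$, and derivative $o(1)$ in $W$.

For small $c$ we have $\E\mathcal Z_N^{-c}\le C^N$ and $\E\int(e^U+e^{2U})e^{cN(\|\sigma\|^2+\omega^2)}\dd x\le C^N$ for large $N$, with constants independent of $K$. These imply, for all $K'>0$ and fixed $m\ge1$, and $N$ large,
\begin{equation}\label{eq:apriori}
\E\av{\one\{\|\sigma\|^2+\omega^2>K'\}}\le C^Ne^{-cK'N},\qquad \E\av{\Delta^{-m}}\le C^m,\quad\text{where }\Delta=\frac{\operatorname{dist}(x^2,\R x^1)}{\sqrt N}.
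\end{equation}
For the first bound, raise the Gibbs probability to a small power and use Cauchy--Schwarz. For the second, $\int e^{-c\|x^2\|^2}\Delta^{-N/2}\dd x^2\le C^N$ gives $\av{\Delta^{-N/4}}\le C^N\mathcal Z_N^{-1}(\int e^{2U+c\|x\|^2})^{1/2}$, and H\"older's inequality applies. We fix $K$ so large that the cutoffs act with exponentially small probability.

The Gaussian Poincar\'e inequality and \eqref{eq:apriori} give $\operatorname{Var}\log\mathcal Z_N=O(N)=o(s_N^4)$. Also $\log\mathcal Z_N$ is convex in each parameter. The standard argument \cite[Section 3.2]{Book} therefore shows that each $f_i$ and each $h_j/s_N$ concentrates under $\E\av\cdot$, on average over independent uniform parameters. In particular the self-overlap concentrates, and Gaussian integration by parts in $h_j$ yields \eqref{eq:GG} with an error that vanishes on average.

Call a subsequence of dimensions, with a choice of parameters, \emph{regular} if all these errors vanish and the overlap array and $\omega(x)$ converge in law. We denote the constant limits of $\omega(x)$ and $\beta(x)$ by $\omega$ and $\beta$. We write the limiting path and self-overlap as
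\[
p(u)=\begin{pmatrix}C(u)&R(u)\\R(u)&L(u)\end{pmatrix},\qquad p_{11}=\begin{pmatrix}\hat C&\hat R\\\hat R&\hat L+1/\eps\end{pmatrix},
\]
with $p(1)=p(1-)$, and set
\[
t(u)=\hat C-C(u),\qquad v(u)=\sv(t(u)),\qquad r(u)=\beta+\hat R-R(u).
\]
By \eqref{eq:apriori}, $t$ is bounded above and below by positive constants that do not depend on the subsequence. Define $\gamma$ from $t$ by \eqref{eq:gamma}.

\subsection{Equations for the overlap}

We use the algebra of hierarchical matrices \cite{MP}. For pairs $P=(\hat P,P(\cdot))$ and $Q=(\hat Q,Q(\cdot))$ of bounded variation, put
\begin{gather*}
[P](u)=\hat P-uP(u)-\int_u^1P,\qquad \widehat{P*Q}=\hat P\hat Q-\int_0^1PQ,\\
(P*Q)(u)=P(u)[Q](u)+Q(u)[P](u)+uP(u)Q(u)-\int_0^uPQ .
\end{gather*}
Then $[P*Q]=[P][Q]$. Let $P_{ll}=\hat P$ and $P_{ll'}=P(u_{ll'})$. The law of three overlaps in the cascade gives
\begin{equation}\label{eq:star}
\E[P_{11}Q_{12}+P_{12}Q_{22}-2P_{13}Q_{32}\mid u_{12}]=(P*Q)(u_{12}).
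\end{equation}
Write $a=[C]$, $\rho=[R]$, $d=[L]$ and $\Lambda=\begin{pmatrix}a&\rho\\\rho&d\end{pmatrix}$.

\begin{lemma}\label{le:SD}
Along a regular subsequence, $t\in\mathcal T_\eps$, $\rho(0)=-1/\mu$, $\det\Lambda=-1/\gamma$, and
\begin{gather}
-\gamma(u)\rho(u)=\mu+uv(u)r(u)-\int_0^uvr,\qquad \omega=\mu+\beta-\int_0^1vr,\label{eq:SD1}\\
\Tr\big(p(0)\Lambda(0)^{-1}\big)=-\mu R(0)+v(0)r(0)/\mu.\label{eq:SD2}
\end{gather}
\end{lemma}
\begin{proof}
Let $f$ be a smooth compactly supported function and $\xi\in\{x^2,\lambda^2\}$. We integrate by parts the Gaussian vector $Y(x^1)=-\eps\lambda^1-\mu x^1$ in $N^{-1}\E\av{f(p_{12})\,\xi\cdot Y(x^1)}$. By \eqref{eq:cov}, differentiating the weight of replica $l$ produces
\[
G(t_{1l})\frac{\xi\cdot\lambda^l}N+\sv(t_{1l})\frac{\xi\cdot(x^1-x^l)}N\Big(\beta(x^l)+\frac{\lambda^l\cdot(x^l-x^1)}N\Big)+o(1),
\]
where $t_{1l}=\|x^1-x^l\|^2/2N$. The replicas $l=1,2,3$ have coefficients $1,1,-2$. Differentiating $f$ contributes $O(1/N)$, and differentiating $\xi=\lambda^2$ contributes $-G(t_{12})/\eps+O(1/N)$. The same computation with one replica, $f=1$ and $\xi\in\{x^1,\lambda^1\}$ gives the diagonal equations. Define
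\[
\mathsf G=\big(G(0)+\eps,\ G\circ t\big),\qquad B=\Big(\mu-\int_0^1vr,\ -vr\Big).
\]
By \eqref{eq:star}, the limiting identities are
\begin{equation}\label{eq:SD}
\mathsf G*R+B*C=(0,0),\qquad\mathsf G*L+B*R=(-1,0).
\end{equation}
Integrating $W(x^1)$ by parts in the same way gives the formula for $\omega$.

Since $[\mathsf G]=a\gamma$, applying $[\,\cdot\,]$ to \eqref{eq:SD} gives $[B]=-\gamma\rho$ and $a\gamma d+[B]\rho=-1$. These are the first equation of \eqref{eq:SD1} and $\det\Lambda=-1/\gamma$.

Now replace $F$ by $F-z$, and replace $x$ by $x-z/\mu$ in the perturbation. By translation invariance $\E\log\mathcal Z_N$ does not depend on $z$. Its Laplacian at $z=0$ is $\E\av{\|\lambda^1\|^2-N/\eps-\lambda^1\cdot\lambda^2}+o(N)$, so $d(0)=0$. As $[B](0)=\mu$, we get $\rho(0)=-1/\mu$ and $\gamma(0)=\mu^2$. The trace in \eqref{eq:SD2} therefore equals $-2\mu R(0)-\mu^2a(0)L(0)$. The second identity of \eqref{eq:SD} at $u=0$ reads $\mu^2a(0)L(0)+\mu R(0)+v(0)r(0)/\mu=0$, and \eqref{eq:SD2} follows.
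\end{proof}

\subsection{Adding one dimension}

To a regular subsequence we attach the number $\mathcal F$ defined by
\begin{equation}\label{eq:F}
2\mathcal F=1-\log\mu^2+\int_0^1\log\frac{\gamma(u)}{\mu^2}\frac{\mathrm du}{u^2}+\Big(\mu+\frac{v(0)}\mu\Big)r(0)-\beta\omega-\alpha\beta^2 .
\end{equation}

\begin{lemma}\label{le:cavity}
$\liminf_N N^{-1}\E\log Z_\eps$ is at least the infimum of $\mathcal F$ over regular subsequences.
\end{lemma}
\begin{proof}
Fix $M\ge1$ and $\eta>0$, and let $\psi(l)=\sqrt{2\pi\eps}\,\min(e^{\eps l^2/2},M)$. In dimension $N+1$, let $\mathcal Z_N'$ be the integral of $e^U\psi(\lambda_{N+1})$ over the hyperplane $x_{N+1}=0$. Put $T_{N+1}=\mathcal Z'_N/\mathcal Z_{N+1}$.

\emph{Step 1: comparison of $\mathcal Z_N'$ with $\mathcal Z_N$.} Parametrize the hyperplane by $\sqrt{1+1/N}\,x$ with $x\in\R^N$. The Jacobian tends to $e^{1/2}$. By \eqref{eq:cov}, the first $N$ components of $Y$ and the field $W/\sqrt{1+1/N}$ form a copy of the $N$-dimensional model. The last component $Y_{N+1}$ is independent of this copy. Apply Jensen's inequality under the $N$-dimensional Gibbs measure and expand in $1/N$. Uniformly in the parameters,
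\begin{gather*}
\E\log\frac{\mathcal Z_N'}{\mathcal Z_N}\ge A_N+\E\log\min\big(1,Me^{-Y_1(0)^2/2\eps}\big)-o(1),\\
A_N=\frac12\E\Big\langle1+\mu\frac{x\cdot\lambda}N-\alpha\beta(x)^2-\beta(x)(\omega(x)-\mu)\Big\rangle .
\end{gather*}
Here we use the same processes $h_j$ in both dimensions, and the change of perturbation contributes $O(s_N^2/N)$. Indeed, the $f_i$ and the overlaps with unmodified replicas change by $O((1+Y_{N+1}^2)/N)$, and one integrates by parts in the $h_j$.

Sum over $N$ and average over the parameters. This gives
\[
\liminf_N\frac1N\E\log Z_\eps\ge\liminf_N\E_{z,z'}\big[A_N-\E\log(T_N+\eta)\big]-o_M(1),
\]
where $o_M(1)\to0$ as $M\to\infty$. The bracket is bounded, by Step 2. Hence there is a regular subsequence along which its limit is at most the right-hand $\liminf$. We work along this subsequence.

\emph{Step 2: $T_N$ as a function of the overlaps.} By rotation invariance we may replace the last coordinate direction by an independent uniform unit vector $e$. Then $T_N=\lim_{\delta\downarrow0}T_N^\delta$, where $T^\delta_N=\av{\phi_\delta(x\cdot e)\psi(\lambda\cdot e)}$. Given two replicas, consider the density of $(x^1\cdot e,x^2\cdot e)$ multiplied by the conditional expectation of $\psi(\lambda^1\cdot e)\psi(\lambda^2\cdot e)$. This function on $\R^2$ is bounded and Lipschitz, uniformly in $N$. The constants are polynomial in $\|\sigma^1\|$, $\|\sigma^2\|$ and the inverse Gram determinant of $x^1/\sqrt N,x^2/\sqrt N$. So \eqref{eq:apriori} gives $\E T_N^2\le C$ and $\E(T_N-T_N^\delta)^2\le C\sqrt\delta$.

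For fixed $\delta$ the variable $T^\delta_N$ is bounded. The projections of finitely many replicas on $e$ are asymptotically Gaussian, with the overlaps as covariance. Hence the moments of $T^\delta_N$, and also $\E\log(T_N^\delta+\eta)$, converge to continuous functionals of the law of the array. We may therefore evaluate the limit on step paths that approximate $p$ uniformly.

\emph{Step 3: a step path.} Let $p$ jump at $m_1<\dots<m_k$ in $(0,1)$. The limit of $T_N^\delta$ is $T^\delta=\sum_iw_i\,\E_\xi(\phi_\delta\otimes\psi)(\zeta_i+\xi)$. Here $(w_i)$ are the cascade weights, $(\zeta_i)$ is the hierarchical Gaussian field in $\R^2$ with covariance $p$, and $\xi\sim N(0,p_{11}-p(1))$. Since $t(1)$ is bounded above and below, $T^\delta\ge c\sum_iw_ie^{-C\|\zeta_i\|^2}$. By Jensen's inequality, $\E\log(1+\eta/T^\delta)\to0$ as $\eta\downarrow0$, uniformly in $\delta$, $M$ and the path.

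To bound $\E\log T^\delta$ from above, set $M=\infty$. Then $\phi_\delta\otimes\psi=n_\Gamma$ with $\Gamma=\operatorname{diag}(\delta,-1/\eps)$, where $n_\Gamma(y)=|\det\Gamma|^{-1/2}\exp(-\frac12y\cdot\Gamma^{-1}y)$. For a Gaussian vector $\xi'$ with covariance $\Pi$,
\[
\big(\E\,n_\Gamma(y+\xi')^m\big)^{1/m}=|\det\Gamma|^{-1/2}\Big(\frac{\det\Gamma}{\det(\Gamma+m\Pi)}\Big)^{1/2m}\exp\Big(-\frac12y\cdot(\Gamma+m\Pi)^{-1}y\Big),
\]
provided the determinant does not vanish between $\Gamma$ and $\Gamma+m\Pi$. We insert this in the cascade recursion \cite[Theorem 2.9]{Book}. The successive matrices are $\Lambda(u)+\operatorname{diag}(\delta,0)$ as $u$ decreases. Every intermediate matrix has a positive upper left entry. It also lies below $\Lambda(0)+\operatorname{diag}(\delta,0)$, which has a negative eigenvalue by Lemma \ref{le:SD}. So all the determinants are negative. We obtain $\E\log T^\delta\le-\mathcal S_\delta$, where, with $\Lambda_\delta=\Lambda+\operatorname{diag}(\delta,0)$ and $\ell=\log|\det\Lambda_\delta|$,
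\begin{align*}
2\mathcal S_\delta&=\ell(1)+\sum_{j}\frac{\ell(m_j-)-\ell(m_j)}{m_j}+\Tr\big(p(0)\Lambda_\delta(0)^{-1}\big)\\
&=\ell(0)-\int_0^1\frac{\ell(u)-\ell(0)}{u^2}\dd u+\Tr\big(p(0)\Lambda_\delta(0)^{-1}\big).
\end{align*}
The last expression is continuous in $\delta\ge0$ and under uniform convergence of monotone paths. To see this, linearize $\ell$ at $\Lambda_\delta(0)$. The remainder is $O(u^2)$, and $\int_0^1(\Lambda(u)-\Lambda(0))u^{-2}\dd u=p(0)-\int_0^1p$.

We conclude that the limit of the bracket in Step 1 is at least $\lim A_N+\mathcal S_0-o_\eta(1)$. By Lemma \ref{le:SD}, $\ell=-\log\gamma$ when $\delta=0$, and \eqref{eq:SD2} gives $\lim A_N+\mathcal S_0=\mathcal F$. Let $\eta\downarrow0$ and $M\to\infty$.
\end{proof}

\subsection{The variational inequality}

Proposition \ref{pr:soft} follows from Lemma \ref{le:cavity} and the next lemma.

\begin{lemma}\label{le:var}
Along a regular subsequence, $\mathcal F+\Phi_1(\bar\omega)\ge\mathcal P(t,V,w)$ for every non-decreasing right-continuous $V$ with $v\le V\le\gamma\wedge1$ and every $w\in\mathcal W(V,\bar\omega)$.
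\end{lemma}
\begin{proof}
For right-continuous $f$ of bounded variation let $\mathcal Df(u)=\int_0^uf-uf(u)$. Then
\begin{equation}\label{eq:Dint}
\int_0^1\mathcal Df(u)\frac{\mathrm du}{u^2}=f(0)-\int_0^1f .
\end{equation}
Put $k(u)=1/\mu+\int_0^ur$. The definition of $\rho$ and $\rho(0)=-1/\mu$ give $\rho=ur-k$ and $k(1)=\beta$. Let
\[
q=V-v,\qquad Q(u)=\int_0^uqr,\qquad n=uqr-Q .
\]
Let $\hat w$ be the function on $[V(0),1]$ that starts at $\mu+V(0)/\mu$ and has slope $k(\inf\{u:V(u)\ge y\}\wedge1)$ at $y$. Integration by parts and \eqref{eq:SD1} give
\begin{equation}\label{eq:what}
\hat w(V(u))=\mu+Vk-\int_0^uVr=-(\gamma+V)\rho+n,\qquad\hat w(1)=\omega-Q(1).
\end{equation}
Set $\delta=w-\hat w$ and $f(u)=(\hat w+2\delta)(V(u))$. Then
\begin{align*}
\frac{w(V)^2}{\gamma+V}&=-\rho f-\rho n+\frac{(n+\delta(V))^2}{\gamma+V},\\
1+\frac{V(0)}{\mu^2}+\int_{V(0)}^{V(u)}w'^2&=kf-\int_0^ufr+\int_{V(0)}^{V(u)}\delta'^2 .
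\end{align*}
By Cauchy--Schwarz, $(n+\delta(V))^2/(\gamma+V)\le n^2/\gamma+\delta(V)^2/V\le n^2/\gamma+\int_{V(0)}^{V}\delta'^2$. Therefore
\begin{equation}\label{eq:Th1}
\Theta_w(\gamma,V)\le\log\frac\gamma{\mu^2}+\mathcal D(fr)-\rho n+\frac{n^2}\gamma .
\end{equation}
Extending the integral of $w'^2$ up to $1$ and using \eqref{eq:what}, we also get
\begin{equation}\label{eq:Th2}
\Theta_w(1,1)\le-\log\mu^2+\frac{\bar\omega^2}2-\beta\big(2\bar\omega-\omega+Q(1)\big)+\int_0^1fr .
\end{equation}

We integrate the last two terms of \eqref{eq:Th1}. Since $n/u^2=(Q/u)'$ and $\mathrm d\rho=u\dd r$,
\[
\int_0^1\rho n\frac{\mathrm du}{u^2}=-\beta Q(1)+\frac{q(0)r(0)}\mu+\int_0^1qr^2 .
\]
Next, $n^2/u^2=Q'^2-(Q^2/u)'$. Because $1/\gamma$ is non-increasing and $0\le q\le\gamma$, we have the Hardy inequality
\[
\int_0^1\frac{n^2}\gamma\frac{\mathrm du}{u^2}\le\int_0^1\frac{q^2r^2}\gamma\le\int_0^1qr^2 .
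\]
Combining these with \eqref{eq:Dint}, \eqref{eq:Th1} and \eqref{eq:Th2} gives
\[
2\mathcal P\le\frac{\bar\omega^2}2-\log\mu^2+\int_0^1\log\frac\gamma{\mu^2}\frac{\mathrm du}{u^2}+\Big(\mu+\frac{v(0)}\mu\Big)r(0)-\beta(2\bar\omega-\omega).
\]
Since $\bar\omega-\omega=\alpha\beta$ and $2\Phi_1(\bar\omega)=\bar\omega^2/2-1$, the right side equals $2\mathcal F+2\Phi_1(\bar\omega)-\alpha\beta^2$.
\end{proof}

\section{Removing the penalty}\label{se:hard}

The Hessians in question have eigenvalues near zero, so a small gradient does not by itself produce a nearby critical point.

\begin{proposition}\label{pr:hard}
Let $|\bar\omega|\le2$ and $\Sigma>0$. Suppose that $\Phi_1(\bar\omega)+\liminf_NN^{-1}\E\log Z_\eps\ge\Sigma$ for all $\eps,\alpha>0$. Then for each $\theta>0$, w.h.p.\ $\Crt_N((\bar\omega-\theta,\bar\omega+\theta))\ge e^{N(\Sigma-\theta)}$.
\end{proposition}
\begin{proof}
We may assume $\theta<\Sigma\wedge1$. By \eqref{eq:KR} we can choose $\alpha\le\theta/10$ and a centered ball $\mathcal B$ of radius $K\sqrt N$ with the following property. For every $\tau\le1$, the points outside $\mathcal B$ and those with $|\omega(x)-\bar\omega|>\theta/2$ contribute at most $e^{-2N}$ to $\E Z_\tau$.

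It suffices to argue along a subsequence on which $f(\tau)=\lim N^{-1}\E\log Z_\tau$ exists for all rational $\tau$. By \eqref{eq:mono}, $f_0=f(0+)$ exists, and $f_0\ge\Sigma-\Phi_1(\bar\omega)\ge-1/2$. Let $0<\delta\le\theta/100$, and choose a rational $\tau_0\le1$ with $f(\tau_0)\le f_0+\delta$. Put $A=e^{N(f_0-\theta/4)}\ge e^{-N}$ and $m_\tau(\mathrm dx)=\one_{\mathcal B}\,\phi_\tau(F)\chi\dd x$.

\emph{Step 1: three upper bounds.} There are $r,c>0$ such that, for each $\tau\in[e^{-5N},\tau_0/2]$, with probability at least $1-e^{-cN}$,
\begin{align}
m_\tau(\mathcal B)&\le e^{N(f_0+3\delta)},\label{eq:a}\\
m_\tau\{\|(\nabla F)^{-1}\|>e^N\}&\le e^{N(f_0-1/2)},\label{eq:b}\\
\mathcal Q_\tau:=m_\tau^{\otimes2}\{\|x-y\|\le r\sqrt N\}&\le e^{N(f_0-\Phi_1(\bar\omega)+\theta/4)}.\label{eq:c}
\end{align}
By translation invariance we may replace $F$ by $F-z$ and $\mathcal B$ by $\mathcal B+z/\mu$. We take $z$ independent and Gaussian, with covariance $(\tau_0-\tau)I$ for the first two bounds and $(\tau_0-\tau/2)I$ for the third. Up to an exponentially small probability, the shifted ball lies in a fixed ball $\mathcal B'$ of radius $O(\sqrt N)$. By Markov's inequality, at the price of a factor $e^{\delta N}$, it is enough to bound the averages over $z$.

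For \eqref{eq:a} the average is at most $Z_{\tau_0}$, and $Z_{\tau_0}\le e^{N(f_0+2\delta)}$ by concentration. For the other two, use $\phi_\tau(b-z)\phi_\tau(b'-z)=\phi_{2\tau}(b-b')\phi_{\tau/2}(\frac{b+b'}2-z)$ and Lemma \ref{le:good}. If $r$ is small, the averages are at most
\[
\int_{\mathcal B'}\phi_{\tau_0}(F)\chi\,\one\{\|(\nabla F)^{-1}\|>e^N\}\dd x\qquad\text{and}\qquad e^{\delta N}\int_{\mathcal B'}\phi_{\tau_0}(F)\chi^2\,\mathcal L_\tau(x)\dd x,
\]
where $\mathcal L_\tau(x)=\int_{\|y\|\le r\sqrt N}\phi_{2\tau}(F(x+y)-F(x))\dd y$.

Evaluate these integrals for the field $\sqrt{1-\eta^2}(Y,W)+\eta(Y',W')$, where $(Y',W')$ is an independent copy. This field has the same law as $(Y,W)$. For small $\eta$, Lemma \ref{le:good} lets us replace the factors $\phi_{\tau_0}(F)$ and $\chi$ by those of $(Y,W)$, at the price $e^{\delta N}$. Now apply Markov's inequality conditionally on $(Y,W)$. The indicator has conditional mean at most $CNe^{-N}/\eta$. This is because $\PP(\|(A_0+\mathrm{GOE})^{-1}\|\ge Ny)\le C/y$ for every deterministic symmetric $A_0$ \cite{APSSS}, and it gives \eqref{eq:b}. By Lemma \ref{le:local}, $\mathcal L_\tau(x)$ has conditional mean at most $e^{N(\delta-\Phi_1(\omega(x)))}$. Since $\chi e^{-N\Phi_1(\omega(x))}\le e^{N(\alpha/2-\Phi_1(\bar\omega))}$, this gives \eqref{eq:c}. We note for later use that \eqref{eq:c} implies
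\begin{equation}\label{eq:QA}
\mathcal Q_\tau/A^2\le e^{-N(\Sigma-3\theta/4)}.
\end{equation}

\emph{Step 2: lowering $\tau$.} Let $\tau_1<\tau_0/2$ be a small rational. Cut $\mathcal B$ into a bounded number of shells, on each of which $\|x\|^2$ varies by at most $r^2N/2$. By concentration, there is a deterministic shell $\mathcal S$ with $m_{\tau_1}(\mathcal S)\ge e^{N(f_0-\delta)}$ w.h.p. Put
\[
\Psi(\tau)=\E\log(m_\tau(\mathcal S)+A).
\]
In this step $\av\cdot$ denotes integration against the sub-probability measure $m_\tau|_{\mathcal S}/(m_\tau(\mathcal S)+A)$. Then
\[
2\tau\Psi'(\tau)=\E\av{\|F\|^2/\tau-N}.
\]
By \eqref{eq:KR} and $A\ge e^{-N}$, we have $\E\av{\one\{\|F\|^2>y\tau N\}}\le C^Ne^{-yN/4}$. In particular $\E\av{\|F\|^4}\le C\tau^2N^2$.

Let $\xi_x$ and $\mathsf K(x,y)=\E\xi_xY(y)^{\mathsf T}$ be given by Lemma \ref{le:xi} with $n=\log^{1/3}(1/\tau)$. Integrate $\xi_x$ by parts in $\E\av{\xi_x\cdot F(x)}$. As $\mathsf K(x,x)=I$, we find
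\[
\E\av{\xi_x\cdot F(x)}=\E\av{N-\|F\|^2/\tau}+\frac1\tau\E\av{F(x^1)^{\mathsf T}\mathsf K(x^1,x^2)F(x^2)}+O(e^{Cn}N\sqrt\tau),
\]
where the last term comes from differentiating $\chi$. The left side is $O(e^{Cn^2}N\sqrt\tau)$. In the two-replica term, the pairs at distance more than $r\sqrt N$ contribute $O(Nne^{-nr^2/4})$. The other pairs contribute $O(Ne^{Cn-cN})$, by \eqref{eq:QA} and Cauchy--Schwarz. For $\tau\ge e^{-5N}$ we have $n\le(5N)^{1/3}$. So, if $\tau_1$ is small enough,
\[
\tau\Psi'(\tau)\le\frac N{\log^2(1/\tau)}+e^{-cN}\qquad\text{for }e^{-5N}\le\tau\le\tau_1 .
\]
This bound is integrable against $\mathrm d\tau/\tau$. Taking $1/\log(1/\tau_1)\le\delta$, we obtain $\Psi(e^{-5N})\ge N(f_0-2\delta)-o(N)$.

From now on $\tau=e^{-5N}$. By \eqref{eq:a} and $\E m_\tau(\mathcal B)\le\mu^{-N}$, the positive part of $N^{-1}\log(m_\tau(\mathcal S)+A)-f_0-4\delta$ has vanishing mean. Hence
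\begin{equation}\label{eq:prob}
\limsup_N\PP(m_\tau(\mathcal S)<A)\le24\delta/\theta .
\end{equation}

\emph{Step 3: counting.} Let $\mathcal G$ be the set of $x\in\mathcal S$ with $\|F(x)\|^2\le C\tau N$, $\|(\nabla F(x))^{-1}\|\le e^N$ and $|\omega(x)-\bar\omega|\le\theta/2$. For large $C$, w.h.p.\ $m_\tau(\mathcal S\setminus\mathcal G)\le A/2$. By Lemma \ref{le:good} and the Newton--Kantorovich theorem, each $x\in\mathcal G$ lies within distance $1$ of a critical point whose normalized trace is in $(\bar\omega-\theta,\bar\omega+\theta)$. So $\mathcal G$ can be partitioned into at most $\Crt_N((\bar\omega-\theta,\bar\omega+\theta))$ sets of diameter at most $2$. On the event $m_\tau(\mathcal S)\ge A$, Cauchy--Schwarz and \eqref{eq:QA} give
\[
\Crt_N((\bar\omega-\theta,\bar\omega+\theta))\ge\frac{m_\tau(\mathcal G)^2}{\mathcal Q_\tau}\ge\frac14e^{N(\Sigma-3\theta/4)} .
\]
The count does not depend on $\delta$, so we may let $\delta\downarrow0$ in \eqref{eq:prob}.
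\end{proof}

\section{Proofs of the theorems}\label{se:proofs}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{th:parisi}]
Take $V=\sv\circ t$ in Proposition \ref{pr:soft}. By \eqref{eq:mono}, the hypothesis of Proposition \ref{pr:hard} holds with $\Sigma=\Sigma_D(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:index}(i)]
Let $w$ be admissible. For $w>2\sqrt v$ we have $\partial_w\Phi_v=m$ and $\partial_v\Phi_v=-m^2/2$, where $m=2/(w+\sqrt{w^2-4v})$. In this region $S_w'=-(w'-m)^2/2$. Since $S_w(0)=0$ and $S_w\ge0$, the path solves $w'=m$ until it leaves the region. Thus $w(v)=\mu+v/\mu$ on $[0,\mu^2]$. With $V(0)=\mu^2$ in the definition of $\Theta_w$, \eqref{eq:Phi} now gives
\begin{equation}\label{eq:ThS}
\Theta_w(v,v)=\log\frac v{\mu^2}+\frac{w(v)^2}{2v}-2-\int_{\mu^2}^vw'^2\ \ge\ 2S_w(v)\ge0,\qquad\mu^2\le v\le1 .
\end{equation}
Suppose that $w(1)=\omega\in[-2,2]$. Then $\gamma\mapsto\Theta_w(\gamma,1)$ is non-decreasing. Given $t\in\mathcal T_\eps$, choose $V=\gamma\wedge1$. The integrand in $\mathcal P$ is then non-negative, so $\mathcal P(t,V,w)\ge S_w(1)$. Apply Propositions \ref{pr:soft} and \ref{pr:hard}.
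\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{th:index}(ii)]
We use a first moment bound at each scale, as for the generalized random energy model. Write $\kappa=\kappa(D)$, and let $\varrho(\mathrm ds)=s\nu(\mathrm ds)$, a probability measure. Since $t|\sv'(t)|=\int ste^{-st}\varrho(\mathrm ds)$, every interval $[b,2b]$ has $\varrho$-mass at most $C\kappa$. Hence
\begin{equation}\label{eq:scales}
\int_{s\le b}s\,\varrho(\mathrm ds)\le C\kappa b,\qquad\int_{s>b}s^{-1}\varrho(\mathrm ds)\le C\kappa/b .
\end{equation}
Fix an integer $n$ and $\delta>0$; we shall take $\kappa$ small in terms of both. Choose $s_1<\dots<s_{n-1}<s_n=\infty$ so that $v_j=\varrho((0,s_j])$ is within $C\kappa$ of $j/n$. Let $F_j$ and $\omega_j$ be defined like $F$ and $\omega$, using only the scales $s\le s_j$. Put $v_0=0$ and $\omega_0=\mu$. At a fixed point the increments $\omega_j-\omega_{j-1}$ are independent, with variances $(v_j-v_{j-1})/N$.

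Let $\ell_j=\sqrt{N/s_j}$. Call $x$ \emph{good} if the following hold.
\begin{itemize}
\item For $j<n$, $\|F(x)-F_j(x)\|\le K\sqrt\kappa\,\ell_j$.
\item For $i\le j<n$, $\nabla F_j$ and $\omega_i$ vary by at most $K\sqrt\kappa$ on the ball of radius $\ell_j$ around $x$.
\item For $j\le n$, $\nabla F_j(x)-\omega_j(x)I$ has norm at most $K$, and its spectral measure lies in a prescribed small neighborhood of $\sigma_{v_j}$.
\item $\sum_j(\omega_j(x)-\omega_{j-1}(x))^2/(v_j-v_{j-1})\le K$.
\end{itemize}
By \eqref{eq:scales} and the argument of Lemma \ref{le:good}, a fixed point fails to be good with probability at most $e^{-cKN}$ for large $K$ and $N$, with $c$ absolute. By \eqref{eq:KR} and Cauchy--Schwarz, there is $K=K(\mu)$ such that w.h.p.\ all critical points are good.

Cover the possible values of $(\omega_j(x))_{j\le n}$ at good points by finitely many small boxes. To a box we associate the piecewise linear path $w$ whose values at the $v_j$ are the coordinates of its center. By \eqref{eq:KR}, the mean number of good critical points in the box is at most $e^{N(S_w(1)+\delta)}$.

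Suppose that the box contains a good critical point $x$, and let $j<n$. Put $A=\nabla F_j(x)$ and $\tau=\eta^2/s_j$. The ellipsoid $\{y:y^{\mathsf T}(A^2+\eta^2)y\le\tau N\}$ lies in the ball of radius $\ell_j$. On it, $\|F_j(x+y)\|\le(1+2K\sqrt\kappa/\eta)\sqrt{\tau N}$. Its volume is $(2\pi e\tau)^{N/2}\det(A^2+\eta^2)^{-1/2}e^{o(N)}$. Taking $\eta$ small and then $\kappa$ small, we get
\[
\int\phi_\tau(F_j(y))\,\one\{(\omega_i(y))_{i\le j}\text{ lies in the doubled box}\}\dd y\ \ge\ e^{-N(\Phi_{v_j}(w(v_j))+\delta)} .
\]
By \eqref{eq:KR} applied to $F_j$, the left side has mean at most $\mu^{-N}\exp(-\frac N2\int_0^{v_j}w'^2+\delta N)$. So the box contains a good critical point with probability at most $e^{N(S_w(v_j)+2\delta)}$.

Consequently, w.h.p., every occupied box satisfies $S_w(v_j)\ge-3\delta$ for all $j\le n$, and contains at most $e^{N(S_w(1)+2\delta)}$ critical points. Now let $n\to\infty$ and let $\delta$, $\kappa$ and the size of the boxes tend to zero. The paths satisfying these constraints are bounded in $H^1$, so they have uniformly convergent subsequences. By lower semicontinuity of $\int w'^2$, each limit is admissible, and its value $S_w(1)$ is at least the upper limit of the values along the subsequence. For the boxes relevant to $\Crt_N(I)$, the limit ends in $I$. This proves the claim.
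\end{proof}

\subsection{The total number of critical points}

\begin{proof}[Proof of Theorem \ref{th:total}]
By Theorem \ref{th:index}, it suffices to show that the maximum of $S_w(1)$ over admissible paths is $\Sigma_*$, and that it is attained with $|w(1)|\le2$. (If $\theta\ge\Sigma_*$, part (i) follows from the case of a smaller $\theta$.)

\emph{The path.} Fix $\vartheta_1\in(0,\pi/4)$ with $v_1=\mu^2e^{2\vartheta_1}<1$. Let $w_\circ(v)=\mu+v/\mu$ on $[0,\mu^2]$. On $[\mu^2,v_1]$ let it follow a logarithmic spiral:
\[
v=\mu^2e^{2\vartheta},\qquad w_\circ=2\sqrt v\cos\vartheta,\qquad w_\circ'=\frac{\cos\vartheta-\sin\vartheta}{\sqrt v},\qquad0\le\vartheta\le\vartheta_1 .
\]
On $[v_1,1]$ let it follow the tangent line $c_1+k_1v$, where $c_1^2=v_1(1+\sin2\vartheta_1)$ and $k_1^2=(1-\sin2\vartheta_1)/v_1$. For $|w|\le2\sqrt v$, \eqref{eq:Phi} gives
\[
S_w'=\frac{4v-w^2}{8v^2}-\frac12\Big(w'-\frac w{2v}\Big)^2 .
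\]
This vanishes on the spiral, so $S_{w_\circ}=0$ on $[0,v_1]$. If $c_1+k_1\le2$, the line stays in the region $|w|\le2\sqrt v$, and on it
\begin{equation}\label{eq:line}
S_{w_\circ}'=\frac{2v-c_1^2-k_1^2v^2}{4v^2}.
\end{equation}
With $s$ as in the theorem, take $2\vartheta_1=\arctan(\sinh s)$. Then $v_1=e^{-s}$ and $c_1=k_1=(\cosh s)^{-1/2}<1$. The numerator in \eqref{eq:line} has roots $e^{\pm s}$, so $w_\circ$ is admissible. Integration gives $S_{w_\circ}(1)=(s-\tanh s)/2$.

\emph{Optimality.} Parametrize the spiral by $u=\sin^2\vartheta/\sin^2\vartheta_1\in[0,1]$; this is the Parisi parameter. Let $k(u)=w_\circ'(v(u))$ and $r=\mathrm dk/\mathrm du$. Then $ur=-\sin\vartheta/\sqrt v$, so $w_\circ/2v=k-ur$. Let $w$ be admissible and $\delta=w-w_\circ$, regarded on the spiral as a function of $u$. The quadratic part $\delta(v)^2/2v-\int_{\mu^2}^v\delta'^2$ of $\Theta_w(v,v)-\Theta_{w_\circ}(v,v)$ is non-positive. Integrating the linear part by parts, and using \eqref{eq:ThS} and $w_\circ(1)=2k_1$, we get
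\[
0\le\Theta_w(v(u),v(u))\le2\mathcal D(r\delta)(u),\qquad S_w(1)\le S_{w_\circ}(1)+\int_0^1r\delta\dd u .
\]
The first inequality says that $u^{-1}\int_0^ur\delta$ is non-increasing. It remains to show that this average tends to $0$ as $u\downarrow0$. Put $x=v-\mu^2$ and $b=w(v)-\mu-v/\mu$. Expanding \eqref{eq:ThS} around the line $\mu+v/\mu$ gives
\[
0\le O(x^3)+O(x|b|)-b^2\Big(\frac1x-\frac1{2v}\Big),
\]
so $b=O(x^2)$. The same holds for $w_\circ$, whence $\delta=O(x^2)$, while $r=O(1/x)$. Therefore $\int_0^1r\delta\le0$.
\end{proof}

We now verify \eqref{eq:chain}. We have $2(\Sigma_{\rm ann}-\Sigma_*)=\arctan(\sinh s)+\tanh s+\mu^2-1$. This tends to $\pi/2$ as $\mu\downarrow0$. It is less than $\pi/2$ because $\pi/2-\arctan(\sinh s)=2\arctan e^{-s}>\mu^2$. Next, $y-\tanh y$ is the maximum of $\frac12\Theta_w(1,1)$ over all paths on $[\mu^2,1]$ starting at $2\mu$. This maximum is attained only by a straight line, so it exceeds $\Sigma_*$. Finally, $\sv(t_*)<\mu^2$ by strict concavity of $g$, and replacing $\sv(t_*)$ by $\mu^2$ in \eqref{eq:RS} gives $y-\tanh y$.

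\begin{example}\label{ex:min}
We show that $\Sigma_*(2)>0$. In the construction above, $c_1+k_1$ equals $\mu+1/\mu>2$ at $\vartheta_1=0$, and it is less than $2$ at $\vartheta_1=\frac\pi4\wedge\log\frac1\mu$. Choose $\vartheta_1$ with $c_1+k_1=2$. Dropping the subscripts, we have
\[
c=2-k>kv,\qquad c^2+k^2v^2=2v,\qquad 2S_{w_\circ}(1)=-\log v-(1-v)-\tfrac12k^2(1-v)^2 .
\]
The first two relations define $k$ as a smooth function of $v\in(0,1)$, and they imply $k^2v<1$. The last expression vanishes as $v\uparrow1$, and its derivative is
\[
-\frac{(1-v)(1-k^2v)(c-kv)}{v(c-kv^2)}<0 .
\]
Hence $S_{w_\circ}(1)>0$. The derivative \eqref{eq:line} is positive just after $v_1$ and changes sign at most once, so $w_\circ$ is admissible.
\end{example}

\appendix
\section{Auxiliary lemmas}

We keep the notation of Section \ref{se:hard}.

\begin{lemma}\label{le:local}
Given $\delta>0$, let $\eta$ and then $r$ be small enough. Let $\mathcal L_\tau$ be computed from $\sqrt{1-\eta^2}\,Y+\eta Y'$. Then, outside an event for $(Y,W)$ of exponentially small probability,
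\[
\E[\mathcal L_\tau(x)\mid Y,W]\le e^{N(\delta-\Phi_1(\omega(x)))}\qquad\text{for all }x\in\mathcal B'\text{ and }e^{-5N}\le\tau\le1 .
\]
\end{lemma}
\begin{proof}
Let $t=\|y\|^2/2N$. By \eqref{eq:cov}, $\eta(Y'(x+y)-Y'(x))$ has the law of a Gaussian vector with covariance $2\eta^2g(t)I$ plus $\zeta\sqrt{\sv(t)}\,y$, where $\zeta\sim N(0,2\eta^2/N)$ is independent. Put $A=\mu I+\sqrt{1-\eta^2}\,\nabla Y(x)$ and $b(y)=2\tau+2\eta^2g(t)$. For small $r$, $b(y)\ge\eta^2\|y\|^2/2N$. On the event of Lemma \ref{le:good}, the conditional mean equals
\[
\E_\zeta\int_{\|y\|\le r\sqrt N}\phi_{b(y)}\big((A+\zeta)y+\mathrm{err}\big)\dd y,\qquad\|\mathrm{err}\|\le Cr(1+|\zeta|)\|y\| .
\]
Use $\|a+a'\|^2\ge(1-\eta)\|a\|^2-\|a'\|^2/\eta$. If $r$ is small compared with $\eta^2$, the integrand is at most
\[
e^{C\eta(1+\zeta^2)N}(2\pi b)^{-N/2}\exp\Big(-\frac{1-\eta}{2b}\,y^{\mathsf T}\big((A+\zeta)^2+\eta^3\big)y\Big).
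\]
Split the domain into $O(N^2)$ shells, on each of which $b$ varies by a factor at most $1+1/N$. Gaussian integration bounds the contribution of each shell by $Ce^{C\eta(1+\zeta^2)N}\det((A+\zeta)^2+\eta^3)^{-1/2}$.

The function $\frac12\log(y^2+\eta^3)$ dominates $\log|y|$ and is $\eta^{-3/2}$-Lipschitz, and $\|A-\nabla F(x)\|\le C\eta^2$. By Lemma \ref{le:good} with accuracy $\eta^2$, the determinant factor is at most $\exp(N(-\Phi_1(\omega(x))+|\zeta|+C\sqrt\eta))$. Integrating over $\zeta$ costs a factor $e^{C\eta N}$.
\end{proof}

\begin{lemma}\label{le:xi}
Let $\mathcal S\subset\mathcal B$ be a shell on which $\|x\|^2$ varies by at most $r^2N/2$, where $r\le1$. For $n\ge C$ there are centered vectors $(\xi_x)_{x\in\mathcal S}$ in $\R^N$, jointly Gaussian with $(Y,W)$, such that $\mathsf K(x,y)=\E\xi_xY(y)^{\mathsf T}$ satisfies $\mathsf K(x,x)=I$ and, for $x,y\in\mathcal S$,
\[
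\|\mathsf K(x,y)\|\le e^{Cn},\qquad\|\E\xi_xW(y)\|\le e^{Cn}\sqrt N,\qquad\E\sup_x\|\xi_x\|^2\le e^{Cn^2}N .
\]
Moreover $\|\mathsf K(x,y)\|\le Cne^{-nr^2/4}$ when $\|x-y\|\ge r\sqrt N$.
\end{lemma}
\begin{proof}
Choose a compact interval $\mathcal I\subset(0,\infty)$ with $\nu(\mathcal I)>0$, and set
\[
\xi_x^0=\frac1{\nu(\mathcal I)}\int_{\mathcal I}e^{(s/2-n)\|x\|^2/N}\,\nabla_z\big[e^{s\|z\|^2/2N}X_{\mathrm ds}(z)\big]_{z=nx/s}.
\]
Its covariance with $X_N(y)-X_N(0)$ is $y\,k_x(y)$, where
\[
k_x(y)=\frac1{\nu(\mathcal I)}\int_{\mathcal I}\exp\Big(\frac{n\,x\cdot(y-x)}N-\frac{s(\|y\|^2-\|x\|^2)}{2N}\Big)\nu(\mathrm ds).
\]
Its covariance with $W(y)$ is the same with a factor $-s$ in the integrand. Thus $\mathsf K^0(x,y):=\E\xi^0_xY(y)^{\mathsf T}=k_x(y)I+y\nabla k_x(y)^{\mathsf T}$. In particular $\mathsf K^0(x,x)=I+(n-\bar s)xx^{\mathsf T}/N$ for some $\bar s\in\mathcal I$, and this matrix is at least $I$ for large $n$. Put $\xi_x=\mathsf K^0(x,x)^{-1}\xi^0_x$. The covariance bounds can be read off the formulas, using
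\[
2x\cdot(y-x)=\|y\|^2-\|x\|^2-\|x-y\|^2\le-r^2N/2\qquad\text{when }\|x-y\|\ge r\sqrt N .
\]
Finally, consider the process $e\cdot\xi_x^0$, indexed by $x/\sqrt N$ and unit vectors $e$. Its variance and the Lipschitz constant of its canonical metric are at most $e^{Cn^2}$. Dudley's inequality gives the bound on the supremum.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, Matrix regularizing effects of Gaussian perturbations, \emph{Commun. Contemp. Math.} 19 (2017).
\bibitem{ASS} M. Aizenman, R. Sims and S. Starr, Extended variational principle for the Sherrington--Kirkpatrick spin-glass model, \emph{Phys. Rev. B} 68 (2003).
\bibitem{AZ} A. Auffinger and Q. Zeng, Complexity of Gaussian random fields with isotropic increments, \emph{Comm. Math. Phys.} 402 (2023); arXiv:2007.07668.
\bibitem{AZ2} A. Auffinger and Q. Zeng, Complexity of Gaussian random fields with isotropic increments: critical points with given indices, arXiv:2206.13834.
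\bibitem{BG} G. Ben Arous and A. Guionnet, Large deviations for Wigner's law and Voiculescu's non-commutative entropy, \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem{BK} A. Bovier and I. Kurkova, Derrida's generalized random energy models 2: models with continuous hierarchies, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004).
\bibitem{BD} A. J. Bray and D. S. Dean, Statistics of critical points of Gaussian fields on large-dimensional spaces, \emph{Phys. Rev. Lett.} 98 (2007).
\bibitem{CM} H.-B. Chen and J.-C. Mourrat, On the free energy of vector spin glasses with non-convex interactions, \emph{Probab. Math. Phys.} 6 (2025).
\bibitem{Fy} Y. V. Fyodorov, Complexity of random energy landscapes, glass transition, and absolute value of the spectral determinant of random matrices, \emph{Phys. Rev. Lett.} 92 (2004).
\bibitem{FB} Y. V. Fyodorov and J.-P. Bouchaud, Statistical mechanics of a single particle in a multiscale random potential: Parisi landscapes in finite-dimensional Euclidean spaces, \emph{J. Phys. A} 41 (2008).
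\bibitem{FW} Y. V. Fyodorov and I. Williams, Replica symmetry breaking condition exposed by random matrix calculation of landscape complexity, \emph{J. Stat. Phys.} 129 (2007).
\bibitem{KK} J. Kent-Dobias and J. Kurchan, How to count in hierarchical landscapes: a full solution to mean-field complexity, \emph{Phys. Rev. E} 107 (2023).
\bibitem{LLR} B. Lacroix-A-Chez-Toine, P. Le Doussal and V. Ros, Typical number and stability of equilibria in large non-reciprocal complex systems, arXiv:2611.08324.
\bibitem{MW} B. McKenna and Q. Wu, A simple approach to the complexity of mean field Ising spin glasses, arXiv:2611.08374.
\bibitem{MP} M. M\'ezard and G. Parisi, Replica field theory for random manifolds, \emph{J. Phys. I France} 1 (1991).
\bibitem{Ultra} D. Panchenko, The Parisi ultrametricity conjecture, \emph{Ann. of Math.} 177 (2013).
\bibitem{Book} D. Panchenko, \emph{The Sherrington--Kirkpatrick Model}, Springer, 2013.
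\bibitem{Potts} D. Panchenko, Free energy in the Potts spin glass, \emph{Ann. Probab.} 46 (2018); arXiv:1512.00370.
\bibitem{Vec} D. Panchenko, Free energy in the mixed $p$-spin models with vector spins, \emph{Ann. Probab.} 46 (2018); arXiv:1512.04441.
\bibitem{Su} E. Subag, The complexity of spherical $p$-spin models---a second moment approach, \emph{Ann. Probab.} 45 (2017).
\bibitem{SZ} E. Subag and O. Zeitouni, Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies, \emph{J. Math. Phys.} 62 (2021).
\bibitem{XZ} H. Xu and Q. Zeng, Hessian spectrum at the global minimum and topology trivialization of locally isotropic Gaussian random fields, arXiv:2210.15254.
\end{thebibliography}

\end{document}
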